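# Three-loop QCD⊗QED evolution and the photon PDF at N³LO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parton distribution (PDF) fits at approximate N³LO include QED evolution only through $\mathcal O(\alpha\alpha_s)$ and $\mathcal O(\alpha^2)$. We determine all unpolarised three-loop splitting functions of QCD⊗QED, at $\mathcal O(\alpha\alpha_s^2)$, $\mathcal O(\alpha^2\alpha_s)$ and $\mathcal O(\alpha^3)$, for arbitrary Mellin moment. They do not follow from QCD by Abelianisation, and we express the missing information through Gamma functions and published results. We also solve the $\overline{\rm MS}$ renormalisation of the LUXqed formula at first order in $\alpha$ and all orders in $\alpha_s$. This gives the $\mathcal O(\alpha\alpha_s^2)$ matching term and the four-loop kernels $P_{\gamma q}$ and $P_{\gamma g}$ needed for an N³LO photon PDF, in terms of known coefficient functions. We evaluate the three-loop second moments and test them against independent results. No new fit is performed.

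**Introduction.** Percent-level predictions for the LHC require PDFs with both N³LO QCD corrections and QED effects. Barontini, Laurenti and Rojo [1] combined the two in the NNPDF4.0 framework, and the MSHT group did so in its own [2]; see [3] for a recent comparison of QED fits. In [1], the photon takes about 1% from the gluon through the momentum sum rule, and itself moves by up to 1% for $x\ge0.01$ between NNLO and aN³LO.

The QCD input has since improved, with exact four-loop splitting functions [4]. To our knowledge the QED input has not. The kernels stop at two loops [5], and the $\overline{\rm MS}$ conversion term of the LUXqed formula stops at $\mathcal O(\alpha\alpha_s)$ and $\mathcal O(\alpha^2)$ [6]. Since the photon PDF is of order $\alpha/\alpha_s$, its evolution in an aN³LO set is only NLO accurate.

The two-loop kernels were obtained by replacing colour factors in QCD [5]. This fails at three loops [7], where one QCD colour factor can stand for several charge structures. The known mixed three-loop results are the cusp and collinear anomalous dimensions [7] and the photon-initiated kernels at $\mathcal O(\alpha\alpha_s^2)$ [8, 9].

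In this contribution we complete the three-loop matrix, and take its photon row to four loops at first order in $\alpha$. We derive three ingredients in turn, combine them, and compare with known results. The idea of obtaining photon kernels from structure functions with one loop fewer is due to Manohar, Nason, Salam and Zanderighi [6]. The representation of lepton PDFs by structure functions is due to Buonocore, Nason, Tramontano and Zanderighi [10].

**The photon PDF to all orders in $\alpha_s$.** We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions with $n_f$ massless quarks, and assume standard leading-twist factorisation. We set $a=\alpha_s/4\pi$, $a_e=\alpha/4\pi$, $t=T_Fn_f$ and $e_\Sigma^2=\sum_q e_q^2$. Moments are $\int dx\,x^{N-1}f$ for PDFs and $\int dx\,x^{N-2}F$ for structure functions.

The column vector $f$ contains the distributions $q_r+\bar q_r$ and the gluon. At lowest order in $\alpha$,

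$$
\frac{df}{d\ln\mu^2}=Pf,\qquad \frac{da}{d\ln\mu^2}=-\epsilon a+\beta,\qquad \frac{da_e}{d\ln\mu^2}=-\epsilon a_e, \tag{1}
$$

with $P=\sum_n a^{n+1}P_n$ and $\beta=-\sum_n\beta_na^{n+2}$.

We start from the operator representation of the bare photon PDF in Sect. 6 of [6]. At $\mathcal O(\alpha)$ it can be written as

$$
xf_\gamma^{\rm bare}=\frac{2a_e\,e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_x^1\frac{dz}{z}\int_{k_T^2>0}\frac{dQ^2}{Q^2}\Big(\frac{\mu^2}{k_T^2}\Big)^{\epsilon}\Phi_T,\qquad 
\Phi_T=\frac{2k_T^2}{Q^2}F_2+(1-\epsilon)z^2\,2x_BF_1. \tag{2}
$$

Here $k_T^2=(1-z)Q^2-x^2m_p^2$, and the $d$-dimensional structure functions are evaluated at $x_B=x/z$.

The function $\Phi_T$ is $z^2x_B$ times the hadronic tensor summed over the transverse photon polarisations. We also need the longitudinal polarisation $(k+Q^2n/n\!\cdot\! k)/Q$, where $k$ is the photon momentum and $n$ the light-cone direction. For $Q\gg m_p$ it gives $\Phi_L=2(1-z)F_2+z^2F_L/2$.

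At large $Q$ we have $F_i=C_i\big(a(Q^2),\epsilon\big)f(Q^2)$, where the renormalised coefficient functions $C_i$ are row vectors regular in $\epsilon$. The $z$ integrals are Beta functions. Per unit $\ln Q^2$, the moments of the two fluxes are therefore $a_eKf$ and $a_eK^Lf$, with all factors at the scale $Q$ and

$$
\begin{aligned}
K&=W\big[(N^2+N+2-2\epsilon)\,C_2-N(N-1)\,C_L\big],\\
K^L&=W\Big[2(N+1-\epsilon)\,C_2+\frac{N(N-1)}{2-2\epsilon}\,C_L\Big],\qquad
W=\frac{2e^{\epsilon\gamma_E}(1-\epsilon)\,\Gamma(N-1)}{\Gamma(N+2-\epsilon)} .
\end{aligned}\tag{3}
$$

To renormalise such integrals, we define two operators on row vectors,

$$
\mathcal L=a\,\partial_a+a_e\,\partial_{a_e},\qquad \mathcal DV=\beta\,\partial_aV+VP .
$$

*Lemma.* Let $h^{\rm bare}=\int_0^\infty (dQ^2/Q^2)\,I$, where the integral over any bounded range is finite as $\epsilon\to0$. Suppose that $I=Jf$ at large $Q$, where $J=\sum_{m\ge0}\epsilon^mJ_m$ is a power series in the couplings without a constant term. Define

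$$
V_j=\sum_{m\ge0}(\mathcal D\mathcal L^{-1})^mJ_{j+m},\qquad \mathcal M=\sum_{j\ge0}\epsilon^j\mathcal L^{-1}V_{j+1}.
$$

Then, up to power corrections and also at finite $\epsilon$, the $\overline{\rm MS}$ distribution obeys

$$
h(\mu^2)=\int_0^{\mu^2}\frac{dQ^2}{Q^2}\,I+\mathcal Mf(\mu^2),\qquad \frac{dh}{d\ln\mu^2}=V_0f . \tag{4}
$$

*Proof.* The operator $\mathcal D$ raises the order in the couplings, so each sum over $m$ is finite at any given order. The recursion $V_j=J_j+\mathcal D\mathcal L^{-1}V_{j+1}$ gives $(\epsilon\mathcal L-\mathcal D)\mathcal M=J-V_0$. The series

$$
\Omega=\sum_{m\ge0}\epsilon^{-m-1}\mathcal L^{-1}(\mathcal D\mathcal L^{-1})^mV_0
$$

contains only poles and satisfies $(\epsilon\mathcal L-\mathcal D)\Omega=V_0$.

By Eq. (1), any series $V$ obeys $d(Vf)/d\ln Q^2=-[(\epsilon\mathcal L-\mathcal D)V]f$. Hence $Jf$ is minus the derivative of $(\mathcal M+\Omega)f$. For $\epsilon>0$ the latter vanishes, order by order, as $Q\to\infty$. The region $Q>\mu$ thus contributes $(\mathcal M+\Omega)f(\mu^2)$, and minimal subtraction removes exactly $\Omega f$. This proves the first relation, and differentiating it gives the second. ∎

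We apply the lemma with $J=a_eK$, writing $K=\sum a^n\epsilon^mK_{n,m}$. Let $f_\gamma^{\rm cut}$ be Eq. (2) restricted to $Q<\mu$. In four dimensions,

$$
f_\gamma=f_\gamma^{\rm cut}+a_e\sum_na^nM_nf,\qquad \frac{df_\gamma}{d\ln\mu^2}=a_e\sum_na^nP_{\gamma,n}f .
$$

The first matching terms are

$$
\begin{aligned}
M_0&=K_{0,1},\qquad M_1=\tfrac12\big(K_{1,1}+K_{0,2}P_0\big),\\
M_2&=\tfrac13\Big[K_{2,1}+K_{0,2}P_1+\tfrac12\big(K_{1,2}+K_{0,3}P_0\big)(P_0-\beta_0)\Big].
\end{aligned}\tag{5}
$$

The kernels are $P_{\gamma,0}=K_{0,0}$, $P_{\gamma,1}=K_{1,0}+M_0P_0$, and

$$
P_{\gamma,2}=K_{2,0}+M_0P_1+M_1(P_0-\beta_0), \tag{6}
$$

$$
P_{\gamma,3}=K_{3,0}+M_0P_2+M_1(P_1-\beta_1)+M_2(P_0-2\beta_0). \tag{7}
$$

The quantities $M_0$, $M_1$ and $P_{\gamma,1}$ correspond to the results of [6], where the cut is placed at $\mu^2/(1-z)$ instead. The new quantities $M_2$, $P_{\gamma,2}$ and $P_{\gamma,3}$ complete the $\mathcal O(\alpha)$ photon PDF through N³LO.

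All their inputs have been computed. At tree level, the quark components of $C_2$ are $e_r^2$. The $\mathcal O(a)$ components of $C_i$ are $e_r^2\hat C_{i,q}$ and $e_\Sigma^2\hat C_{i,g}$ with the $1/\epsilon$ pole removed, where the $\hat C$ are the moments of the unexpanded one-loop results [11]:

$$
\begin{aligned}
\hat C_{2,q}&=\frac{2C_FG}{\epsilon^2(1-2\epsilon)}\Big\{\sigma\Big[\frac{(1-\epsilon)(4-\epsilon)}2+\frac{\epsilon(1+2\epsilon)}N+\frac{\epsilon(1-\epsilon)}{N+1}\Big]-2+\epsilon-2\epsilon^2\Big\},\\
\hat C_{2,g}&=\frac{-4T_FG\sigma}{\epsilon N(1-\epsilon)(1-2\epsilon)}\Big[1-2\epsilon+2\epsilon^2-\frac{2(N+\epsilon)}{(N+1)(N+2)}\Big],\\
\hat C_{L,q}&=\frac{4C_FG\sigma(1-\epsilon)(N+\epsilon)}{(1-2\epsilon)N(N+1)},\qquad
\hat C_{L,g}=\frac{16T_FG\sigma(N+\epsilon)}{(1-2\epsilon)N(N+1)(N+2)} .
\end{aligned}\tag{8}
$$

Here $G=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2/\Gamma(1-2\epsilon)$ and $\sigma=\Gamma(N+\epsilon)/[\Gamma(N)\Gamma(1+\epsilon)]$.

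Beyond these, Eq. (6) needs only the ordinary two-loop coefficient and splitting functions [12]. Equations (5) and (7) also need the $\mathcal O(\epsilon)$ two-loop terms, and Eq. (7) the three-loop coefficient functions. Both were obtained in [13].

**Pure-singlet kernels from the lepton PDF.** Consider a massless lepton of unit charge. At $\mathcal O(\alpha^2)$ its bare PDF is the photon flux convoluted with the lepton content of a virtual photon. The lepton loop is a conserved tensor built from $k$ and $n$ alone, so transverse and longitudinal photons do not interfere.

The squared light-cone wave functions give the densities of leptons plus antileptons at momentum fraction $y=1-\bar y$. For transverse and longitudinal photons respectively, they are

$$
\frac{4a_e\,e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^\infty\frac{dl^2\,(\mu^2/l^2)^\epsilon}{(l^2+y\bar yQ^2)^2}\;\Big\{\Big(1-\frac{2y\bar y}{1-\epsilon}\Big)l^2,\;\;4y^2\bar y^2Q^2\Big\}.
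$$

Their moments are $a_e(Q^2)\,\phi_{T,L}$, with

$$
\begin{aligned}
\phi_T&=\frac{4E}{\epsilon}\big[N^2+N+2-4(N+1)\epsilon+4\epsilon^2\big],\qquad \phi_L=16E\,(N-\epsilon),\\
E&=\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(2-\epsilon)\Gamma(N-\epsilon)}{\Gamma(N+3-2\epsilon)} .
\end{aligned}\tag{9}
$$

Write $\phi_T=\rho/\epsilon+\tilde\phi$, with $\rho$ independent of $\epsilon$ and $\tilde\phi$ regular. An integration by parts using Eq. (1) removes the pole:

$$
\frac\rho\epsilon\int a_e(Q^2)\,df_\gamma^{\rm cut}(Q^2)=\rho\int\frac{dQ^2}{Q^2}\,a_e(Q^2)\,f_\gamma^{\rm cut}(Q^2).
$$

There are no boundary terms, because $f_\gamma^{\rm cut}$ vanishes at $Q=0$ and $a_e$ vanishes as $Q\to\infty$.

By Eq. (4), $f_\gamma^{\rm cut}=f_\gamma-a_e\widetilde Mf$ with $\widetilde M=M_0+\epsilon K_{0,2}+aM_1+\dots$ The large-$Q$ integrand is therefore $a_e\rho f_\gamma+a_e^2Rf$, where

$$
R=\tilde\phi\,K+\phi_LK^L-\rho\,\widetilde M=\sum a^n\epsilon^mR_{n,m}.
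$$

The lemma now applies, with $f_\gamma$ appended to $f$. The kernels for a quark or gluon to produce a lepton are

$$
P_\ell=a_e^2\big[R_{0,0}+aP_{\ell,1}+\dots\big],\qquad P_{\ell,1}=R_{1,0}+\tfrac12R_{0,1}P_0 . \tag{10}
$$

The three-loop kernel $P_{\ell,1}$ is thus fixed by the Gamma functions in Eqs. (3), (8) and (9).

**Kernels with a vacuum-polarisation insertion.** The last ingredient is the insertion of the two-loop Abelian self-energy into the one-loop non-singlet and quark-to-boson kernels. We use the method of large-$n_f$ calculations [14].

Raise the power of one transverse boson propagator by $\delta$. The one-loop diagrams then give

$$
\frac{g_0+g_1\epsilon+g_2(\epsilon+\delta)+\dots}{\epsilon+\delta},
$$

where $g_0$ is the LO kernel. For $L=1,2$, the $L$-loop self-energy has no net subdivergence and equals $(p_L/\epsilon+q_L+\dots)(\mu^2/Q^2)^{L\epsilon}$. The constants are $(p_1,q_1)=(\frac43,\frac{20}9)$ and $(p_2,q_2)=(2,\frac{55}3-16\zeta_3)$ [15].

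Inserting the self-energy together with its counterterm gives, up to finite terms,

$$
-\Big(\frac{p_L}\epsilon+q_L\Big)\frac{g_0+g_1\epsilon+(L+1)g_2\epsilon}{(L+1)\epsilon}+\frac{p_L}\epsilon\,\frac{g_0+g_1\epsilon+g_2\epsilon}\epsilon .
$$

The kernel is $L+1$ times the simple pole, namely $Lp_Lg_1-q_Lg_0$. For $L=1$ this is the known $C_Ft$ term at NLO, which lets us eliminate $g_1$. The quark-to-boson diagram has two boson propagators, so its insertions count twice. The two $L=2$ coefficients are then

$$
\begin{aligned}
B_2&=3\,P_{1,\rm ns}\big|_{C_Ft}+\big(16\zeta_3-\tfrac{35}3\big)P_{0,\rm ns}\big|_{C_F},\\
U_3&=3\,P_{1,gq}\big|_{C_Ft}+2\big(16\zeta_3-\tfrac{35}3\big)P_{0,gq}\big|_{C_F}.
\end{aligned}\tag{11}
$$

**Combining QCD and QED at three loops.** Let $r,s$ label fermion species with colour multiplicity $n_s$, and let $k,l,m\in\{g,\gamma\}$. We absorb the couplings into the group invariants:

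$$
c_{gr}=aC_F,\quad t_{gs}=aT_F,\quad A_g=aC_A,\qquad c_{\gamma r}=a_ee_r^2,\quad t_{\gamma s}=a_en_se_s^2,\quad A_\gamma=0,
$$

with $c_{gr}=t_{gr}=0$ for leptons. We also define

$$
c_r=\sum_mc_{mr},\qquad t_k=\sum_st_{ks},\qquad \tau_k=\sum_st_{ks}c_s,\qquad \langle x\rangle_r=\sum_mc_{mr}x_m .
$$

Our result is that the three-loop kernels follow from those of QCD [16] by the rules of Table 1, plus one valence term given below. In a row without named coefficients, the QCD coefficient is kept and only the colour factor is replaced. In the other rows, the entry replaces the whole QCD term, and the named coefficients are functions of $N$.

| Kernel | QCD colour factor | QCD⊗QED structure |
|---|---|---|
| $P_r^{\pm}$ | $C_F^3,\ C_F^2C_A$ | $c_r^3,\ c_r\langle A\rangle_r$ |
| | $C_F\{C_A^2,C_At,t^2\}$ | $\langle A^2\rangle_r,\ \langle At\rangle_r,\ \langle t^2\rangle_r$ |
| | $C_F^2t$ | $B_1^\pm c_r\langle t\rangle_r+B_2\langle\tau\rangle_r$ |
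| $P^{\rm ps}_{sr}$ | $tC_F\{C_A,t\}$ | $\sum_mt_{ms}c_{mr}\{A_m,t_m\}$ |
| | $tC_F^2$ | $\sum_mt_{ms}c_{mr}(D_1c_r+D_2c_s)$ |
| $P_{sk}$ | $t\{C_F^2,C_A^2,C_At\}$ | $t_{ks}\{c_s^2,A_k^2,A_kt_k\}$ |
| | $tC_FC_A$ | $t_{ks}(X_1c_sA_k+X_2\langle A\rangle_s)$ |
| | $t^2C_F$ | $X_3t_{ks}\langle t\rangle_s+X_4\sum_{m,r}t_{ms}c_{mr}t_{kr}$ |
| $P_{kr}$ | $C_F\{C_F^2,C_A^2,C_At,t^2\}$ | $c_{kr}\{c_r^2,A_k^2,A_kt_k,t_k^2\}$ |
| | $C_F^2C_A$ | $c_{kr}(Y_1c_rA_k+Y_2\langle A\rangle_r)$ |
| | $C_F^2t$ | $c_{kr}(U_1\langle t\rangle_r+U_2c_rt_k+U_3\tau_k)+U_4\sum_{m,s}c_{ks}t_{ms}c_{mr}$ |
| $P_{kl}$ | $C_A^3,\ C_A^2t,\ C_At^2$ | $\delta_{kl}\{A_k^3,A_k^2t_k,A_kt_k^2\}$ |
| | $tC_F^2$ | $\sum_st_{ls}c_s(Z_0c_{ks}+2\delta_{kl}c_s)$ |
| | $tC_FC_A$ | $\sum_st_{ls}\big[c_{ks}(Z_1A_k+Z_2A_l)+\delta_{kl}(Z_3c_sA_k-\frac{133}9\langle A\rangle_s)\big]$ |
| | $t^2C_F$ | $\sum_st_{ls}(Z_4c_{ks}t_k+\frac{44}9\delta_{kl}\langle t\rangle_s)$ |

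*Table 1. The three-loop kernels. $P_{ij}$ describes $j\to i$, with fermions and antifermions summed. $P_r^\pm$ are the non-singlet kernels for fermion ± antifermion.*

We first show that no other structure occurs. Close the external legs of a three-loop diagram, and write vertices with more than three legs as products of generators or structure constants. The colour factor becomes a trivalent graph with six vertices. The operator and the external state mark two of its lines with projectors, which commute with all generators. The usual reduction [17] then proceeds in three steps:

1. A two-point subgraph is one of the constants $c_{mr}$, $t_{ms}$ or $A_m$.
2. A triangle reduces to such constants by the commutation relations, except for the symmetric part $d^{abc}$ of a closed fermion triangle.
3. The only graph with neither subgraph is the complete bipartite one. It vanishes if it is purely bosonic. Otherwise, commuting two neighbouring generators gives a graph with a triangle plus a graph with a shorter fermion loop.

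None of these steps requires a simple gauge group. By Furry's theorem, $d^{abc}$ survives only on a loop carrying a C-odd operator, which gives the sea part $P^{\rm s}_{sr}$ of the valence kernel. Contracting the two symmetric traces replaces its QCD factor per flavour, $\frac5{18}a^3$, by

$$
\tfrac5{18}a^3+2a^2a_e\,e_re_s+a_e^3\,n_se_r^3e_s^3 .
$$

The first two terms are present only if both $r$ and $s$ are quarks.

Every other colour factor is a combination of products of three nested two-point insertions. Listing these gives the entries of Table 1 and six more structures:

- $t_{ks}\{c_st_k,\tau_k,t_k^2\}$ in $P_{sk}$;
- $\sum_st_{ls}c_{ks}t_l$ and $\delta_{kl}\{t_k^3,t_k\tau_k\}$ in $P_{kl}$.

These six contain no $A$, so they can come only from diagrams without boson self-couplings. In those diagrams they correspond to a self-energy on an external leg. An $\overline{\rm MS}$ anomalous dimension is given by the simple poles of one-particle-irreducible counterterms, so all six are absent.

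The three numerical constants in $P_{kl}$ can be read off for Abelian $k$. The $\delta_{kl}$ term then arises only from the photon field renormalisation. It equals $-d\ln a_e/d\ln\mu^2$ in four dimensions, whose three-loop value is given in [15].

It remains to fix the named coefficients. Equation (11) gives $B_2$ and $U_3$. Comparing Table 1 with Eqs. (6) and (10), which hold for any colour group, gives

$$
\begin{aligned}
(P_{\gamma,2})_r&=e_r^2C_F\big(C_F\,P_{2,gq}\big|_{C_F^3}+C_AY_2+t\,U_1\big)+e_\Sigma^2C_FT_F\,U_4,\\
(P_{\gamma,2})_g&=e_\Sigma^2T_F\,(C_FZ_0+C_AZ_2),\\
(P_{\ell,1})_r&=e_r^2C_FD_1,\qquad (P_{\ell,1})_g=e_\Sigma^2T_FX_4 .
\end{aligned}\tag{12}
$$

This fixes $Y_2$, $U_1$, $U_4$, $Z_0$, $Z_2$, $D_1$ and $X_4$.

The $n_f$-independent parts of the photon-to-quark and photon-to-gluon kernels of [8, 9], with their charge factors removed, are respectively

$$
C_F^2\,P_{2,qg}\big|_{tC_F^2}+C_FC_AX_2\qquad\text{and}\qquad C_F^2Z_0+C_FC_AZ_1 .
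$$

These fix $X_2$ and $Z_1$.

Finally, at $a_e=0$ the coefficients in each row must add up to the known QCD coefficient. Each of $B_1^\pm$, $D_2$, $X_1$, $X_3$, $Y_1$, $U_2$, $Z_3$ and $Z_4$ is the only unknown left in its row, and so follows by subtraction. All three-loop kernels are thereby determined for every $N$.

**Second moments and comparison with known results.** The moment $N=2$ governs the exchange of momentum behind the gluon suppression seen in [1]. Expanding Eqs. (3), (8) and (9) gives the tree-level quark components, in units of $e_r^2$,

$$
K_{0,0}=\tfrac83,\quad K_{0,1}=\tfrac{14}9,\quad K_{0,2}=\tfrac{23}{27}-\tfrac43\zeta_2,\quad R_{0,0}=\tfrac{80}{27},\quad R_{0,1}=\tfrac{904}{81}.
$$

The one-loop (quark, gluon) components, in units of $(e_r^2C_F,\ e_\Sigma^2T_F)$, are

$$
\begin{aligned}
K_{1,0}&=\big(0,\,-\tfrac{32}9\big),& K_{1,1}&=\big(\tfrac{50}9-\tfrac{32}9\zeta_2,\ -\tfrac{146}{27}+\tfrac{16}9\zeta_2\big),\\
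M_1&=\big(\tfrac{133}{81},\,-\tfrac{173}{81}\big),& R_{1,0}&=\big(-\tfrac{172}{243},\,-\tfrac{580}{243}\big).
\end{aligned}
$$

The two-loop coefficient functions [12, 18] give

$$
\begin{aligned}
(K_{2,0})_r&=e_r^2C_F\Big[C_F\big(\tfrac{128}3\zeta_3-\tfrac{1064}{243}\big)+C_A\big(\tfrac{4732}{81}-64\zeta_3\big)-\tfrac{1360}{81}t\Big]-\tfrac{1168}{243}e_\Sigma^2C_FT_F,\\
(K_{2,0})_g&=e_\Sigma^2T_F\Big[C_F\big(\tfrac{64}3\zeta_3-\tfrac{7400}{243}\big)-C_A\big(\tfrac{1616}{243}+\tfrac{32}3\zeta_3\big)\Big].
\end{aligned}
$$

We combine these with the QCD anomalous dimensions of [18]. For example,

$$
Y_2=\tfrac{4732}{81}-64\zeta_3-\tfrac{14}9\cdot\tfrac{376}{27}-\tfrac{11}3\cdot\tfrac{133}{81},\qquad D_1=-\tfrac{172}{243}-\tfrac12\cdot\tfrac{904}{81}\cdot\tfrac83 .
$$

The full set is below. Decimals mark the entries that use the moments of [8].

$$
\begin{aligned}
&B_1^+=-\tfrac{4192}{243},&&B_2=\tfrac{136}3-\tfrac{128}3\zeta_3,&&D_1=-\tfrac{3788}{243},&&D_2=\tfrac{11152}{243}-\tfrac{128}3\zeta_3,\\
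&X_1=27.19557,&&X_2=25.25815,&&X_3=-\tfrac{536}{243},&&X_4=\tfrac{1228}{243},\\
&U_1=-\tfrac{1756}{243},&&U_2=\tfrac{9736}{243},&&U_3=\tfrac{256}3(\zeta_3-1),&&U_4=-\tfrac{1432}{243},\\
&Y_1=-\tfrac{15997}{243},&&Y_2=\tfrac{7469}{243}-64\zeta_3,&&Z_0=\tfrac{64}3\zeta_3-\tfrac{4796}{243},&&Z_1=-10.48038,\\
&Z_2=\tfrac{1267}{243}-\tfrac{32}3\zeta_3,&&Z_3=-19.58762,&&Z_4=-\tfrac{1880}{243}.
\end{aligned}
$$

Several relations that were not imposed test the derivation.

- **Abelian limit.** Equation (6) gives $\frac{128}3\zeta_3-\frac{560}{243}$ for the $C_F^3$ term of $P_{2,gq}$. It also gives $Z_0+2=\frac{64}3\zeta_3-\frac{4310}{243}$ for the $tC_F^2$ term of $P_{2,gg}$. Both agree with the direct three-loop calculation [18].
- **Momentum conservation.** The structure $\langle\tau\rangle_r$ must cancel separately in the momentum sum rule, which requires $B_2+D_2+U_3+U_4=0$. This holds exactly, and it ties together Eqs. (6), (10) and (11).
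- **Photon structure.** Equation (10) gives $\frac23X_4=3.368999$ at $N=2$ and $0.42235$ at $N=4$, matching the pure-singlet moments of [8]. The residue of $X_4$ at $N=1$ is $\frac{4928}{81}$, matching the $1/x$ term in [9]. At $N=2$, the values $\frac23X_3=-1.470508$ and $\frac23Z_4=-5.157750$ reproduce the remaining $n_f$ terms of [8].
- **Large $N$.** The $\ln N$ term of $B_2$ gives $64\zeta_3-\frac{220}3$, the known $C_F^2t$ coefficient of the cusp anomalous dimension [16].

Table 2 collects the resulting $\mathcal O(\alpha\alpha_s^2)$ second moments for initial quarks and gluons.

| Transition | Coefficient of $a_ea^2$ at $N=2$ |
|---|---|
| $q_r\to q_r$, non-singlet | $e_r^2(186.8613-11.5007\,n_f)-3.9696\,e_\Sigma^2$ |
| $q_r\to q_s$, pure singlet | $-10.3923\,e_r^2-3.5965\,e_s^2$ |
| $q_r\to g$ | $e_r^2(-89.1625+26.7106\,n_f)+11.4948\,e_\Sigma^2$ |
| $q_r\to\gamma$ | $e_r^2(-97.6988-4.8176\,n_f)-3.9287\,e_\Sigma^2$ |
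| $g\to q_s$ | $30.2503\,e_s^2$ |
| $g\to g$ | $-22.7766\,e_\Sigma^2$ |
| $g\to\gamma$ | $-7.4738\,e_\Sigma^2$ |

*Table 2. Second moments of the $\mathcal O(\alpha\alpha_s^2)$ kernels for three colours.*

For $n_f=5$, the kernels that feed the photon momentum become

$$
\begin{aligned}
P_{\gamma u}(2)&=\tfrac83a_ee_u^2\,\big(1-0.165\,\alpha_s-0.315\,\alpha_s^2\big),\\
P_{\gamma g}(2)&=-\tfrac{20}{27}a_ea\,e_\Sigma^2\,\big(1+0.803\,\alpha_s\big).
\end{aligned}
$$

The new term lowers $P_{\gamma u}(2)$ by about 0.4% at $\alpha_s=0.118$ and 1.3% at $\alpha_s=0.2$. This is comparable in size to the NNLO-to-aN³LO shift of the photon in [1]. The effect on a fitted photon PDF will also depend on the scale at which the LUXqed condition is imposed.

**Outlook.** These results raise QCD⊗QED evolution from two to three loops, and bring the matching and evolution of the $\mathcal O(\alpha)$ photon PDF to N³LO. Their impact on fitted PDFs and LHC cross-sections requires a new global analysis, which we have not carried out.

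Three limitations remain:

- The functions $X_2$ and $Z_1$, and through them $X_1$ and $Z_3$, rely on [8, 9]. Those kernels were computed exactly, but are printed there as exact moments for $N\le12$ and as parametrisations accurate to about 0.1%.
- We have derived $M_2$ and $P_{\gamma,3}$ in terms of the functions of [13]. We have not evaluated them numerically or compared them with an independent four-loop calculation.
- The $\mathcal O(\alpha\alpha_s^3)$ kernels outside the photon row, and the mixed corrections to heavy-quark threshold matching, are not determined here.

**References**

[1] A. Barontini, N. Laurenti and J. Rojo, arXiv:2406.01779.

[2] T. Cridge, L. A. Harland-Lang and R. S. Thorne, arXiv:2312.07665.

[3] T. Cridge, J. Cruz-Martinez and J. Huston, arXiv:2602.06908.

[4] T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2604.09534 and arXiv:2609.37563; see also *The four-loop singlet splitting functions in QCD*, arXiv:2612.35710.

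[5] D. de Florian, G. F. R. Sborlini and G. Rodrigo, arXiv:1512.00612 and arXiv:1606.02887.

[6] A. V. Manohar, P. Nason, G. P. Salam and G. Zanderighi, arXiv:1708.01256.

[7] A. H. Ajjath, P. Mukherjee and V. Ravindran, arXiv:1912.13386.

[8] S. Moch, J. A. M. Vermaseren and A. Vogt, hep-ph/0110331.

[9] A. Vogt, S. Moch and J. A. M. Vermaseren, hep-ph/0511112.

[10] L. Buonocore, P. Nason, F. Tramontano and G. Zanderighi, arXiv:2005.06477.

[11] G. Altarelli, R. K. Ellis and G. Martinelli, Nucl. Phys. B157 (1979) 461.

[12] S. Moch and J. A. M. Vermaseren, hep-ph/9912355, and references therein.

[13] J. A. M. Vermaseren, A. Vogt and S. Moch, hep-ph/0504242; J. Blümlein, P. Marquard, C. Schneider and K. Schönwald, arXiv:2208.14325.

[14] J. A. Gracey, hep-ph/9401214; A. Grozin, arXiv:1605.03886.

[15] P. A. Baikov, K. G. Chetyrkin, J. H. Kühn and J. Rittinger, arXiv:1206.1284, and references therein.

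[16] S. Moch, J. A. M. Vermaseren and A. Vogt, hep-ph/0403192; A. Vogt, S. Moch and J. A. M. Vermaseren, hep-ph/0404111.

[17] T. van Ritbergen, A. N. Schellekens and J. A. M. Vermaseren, hep-ph/9802376.

[18] S. A. Larin, P. Nogueira, T. van Ritbergen and J. A. M. Vermaseren, hep-ph/9605317.
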